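\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\begin{center}
{\bf\Large A short proof of existence and concentration of solutions to a
class of problems involving the $1$-Laplace operator}

\vskip 0.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Alves and Pimenta on existence and
concentration of bounded variation solutions of
$-\epsilon\Delta_1u+V(x)u/|u|=f(u)$ in $\RN$. We minimize a Cheeger quotient
among the subsets of a ball and check, by the coarea formula, that a multiple
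of the characteristic function of the minimizer solves the equation in the
whole space. This works for every $\epsilon>0$ and around every point. As a
complement, we show that for small $\epsilon$ ground states exist, are
multiples of characteristic functions, and concentrate where $V$ is smallest.
\end{abstract}

\section{Introduction and main results}

The search for standing waves of the nonlinear Schr\"odinger equation leads to
the problem
$$
-\epsilon^2\Delta u+V(x)u=f(u)\quad\mbox{in }\RN,\qquad u\in H^1(\RN),
$$
whose behavior as $\epsilon\to0$ has been much studied since the work of Floer
and Weinstein \cite{FW}. Rabinowitz \cite{R} obtained mountain pass solutions
for small $\epsilon$ when $\liminf_{|x|\to\infty}V>\inf V>0$. Their
concentration at global minima of $V$ is due to Wang \cite{W}, and local minima
were treated by del Pino and Felmer \cite{DF}.

Alves and Pimenta \cite{AP} considered the corresponding problem for the
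$1$-Laplacian, formally $\Delta_1u=\mathrm{div}(\nabla u/|\nabla u|)$, namely
\begin{equation}\label{P}
-\epsilon\Delta_1u+V(x)\frac{u}{|u|}=f(u)\quad\mbox{in }\RN,
\qquad u\in BV(\RN),
\end{equation}
with $N\ge2$. Writing $F(s)=\int_0^sf$ and $1^*=N/(N-1)$, their hypotheses are:
\begin{itemize}
\item[$(f_1)$] $f\in C^1(\R)$;
\item[$(f_2)$] $f(s)\to0$ as $s\to0$;
\item[$(f_3)$] $|f(s)|\le c_1+c_2|s|^{p-1}$ on $\R$, for some $c_1,c_2>0$ and
$p\in[1,1^*)$;
\item[$(f_4)$] $0<\theta F(s)\le f(s)s$ for all $s\ne0$, for some $\theta>1$;
\item[$(f_5)$] $f$ is (strictly) increasing;
\item[$(V_1)$] $V\in L^\infty(\RN)$ and $V_0:=\inf_{\RN}V>0$;
\item[$(V_2)$] $V_\infty:=\liminf_{|x|\to\infty}V(x)>V_0$.
\end{itemize}
As usual in $L^\infty$, infima of $V$ are essential infima. The energy of
\eqref{P} is
$$
I(u)=J(u)-\int_{\RN}F(u)\,dx,\qquad\mbox{where}\quad
J(u)=\epsilon\int_{\RN}|Du|+\int_{\RN}V|u|\,dx .
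$$
A function $u\in BV(\RN)$ is a {\it bounded variation solution} of \eqref{P} if
\begin{equation}\label{sol}
J(w)-J(u)\ge\int_{\RN}f(u)(w-u)\,dx\qquad\mbox{for all }w\in BV(\RN).
\end{equation}
This is the definition of \cite{AP}, where it is written for $u(\epsilon x)$.
The main theorem of that paper is the following.

\begin{theoremA}
Assume $(f_1)$--$(f_5)$, $(V_1)$ and $(V_2)$. For some $\epsilon_0>0$, problem
\eqref{P} has nontrivial bounded variation solutions $u_\epsilon$,
$0<\epsilon<\epsilon_0$, with the following property. Every sequence
$\epsilon_n\to0$ has a subsequence for which there are a point $x_0$ with
$V(x_0)=V_0$ and a constant $C>0$ such that, given $\delta>0$, the functions
$u_n=u_{\epsilon_n}$ satisfy
\begin{equation}\label{conc}
\int_{\RN\setminus B_{\epsilon_n\overline R}(x_0)}f(u_n)u_n\,dx
<\delta\epsilon_n^N,
\qquad
\int_{B_{\epsilon_n\overline R}(x_0)}f(u_n)u_n\,dx\ge C\epsilon_n^N
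\end{equation}
for some $\overline R>0$ and all large $n$.
\end{theoremA}

The statement presupposes that $V$ takes the value $V_0$, and \cite{AP}
normalizes $V(0)=V_0$. This costs nothing. By $(V_2)$ and compactness, some
point $x_0$ satisfies $\inf_{B_r(x_0)}V=V_0$ for all $r>0$. If $V$ is
continuous at $x_0$, then $V(x_0)=V_0$. Otherwise one takes the representative
of $V\in L^\infty$ with this value at $x_0$.

The argument in \cite{AP}, the only one for Theorem A known to us, uses a
nonsmooth mountain pass theorem, Nehari sets, two autonomous limit problems and
the concentration-compactness principle. We replace all of these by three
observations.
\begin{itemize}
\item If $u=t\chi_E$, then $f(u)=f(t)\chi_E$. The nonlinearity thus enters
through a single number, which can be adjusted at the end by choosing $t$.
\item By the coarea formula, \eqref{sol} then reduces to an inequality between
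sets.
\item Intersecting with a ball does not increase perimeter. Hence a minimizer
of $J(\chi_E)/|E|$ among the subsets of a ball satisfies that inequality in the
whole space, and no loss of compactness has to be faced.
\end{itemize}
They lead to a stronger result under fewer hypotheses.

\begin{theorem}\label{main}
Let $f$ be continuous, with $f(0)=0$ and $f(s)\to+\infty$ as $s\to+\infty$, and
let $V$ satisfy $(V_1)$. There is $C>0$ such that, for every $\epsilon>0$ and
every $x_0\in\RN$, problem \eqref{P} has a bounded variation solution
$u_\epsilon=t_\epsilon\chi_{E_\epsilon}$ with
$$
t_\epsilon>0,\qquad E_\epsilon\subset B_\epsilon(x_0),\qquad
\int_{\RN}f(u_\epsilon)u_\epsilon\,dx\ge C\epsilon^N .
$$
\end{theorem}

Theorem A follows by taking for $x_0$ a minimum point of $V$. Theorem
\ref{main} also contains \cite[Theorem 2]{AP}, which gives a nontrivial
solution for all $\epsilon>0$ for a class of asymptotically constant
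potentials.

Although Theorem A does not mention it, the solutions constructed in \cite{AP}
are {\it ground states}: solutions that minimize $I$ on the Nehari set
$$
\cN=\Big\{u\in BV(\RN)\setminus\{0\}:\ J(u)=\int_{\RN}f(u)u\,dx\Big\},
$$
which contains all nontrivial solutions. The solutions of Theorem \ref{main}
need not be ground states. Our second result, which is not needed for
Theorem A, shows that ground states can also be handled by working with sets.

\begin{theorem}\label{ground}
Assume $(f_1)$--$(f_5)$, $(V_1)$ and $(V_2)$. There are $\epsilon_0,C,D,R_1>0$
such that, for $0<\epsilon<\epsilon_0$, problem \eqref{P} has a ground state,
and every ground state has the form $u_\epsilon=t_\epsilon\chi_{E_\epsilon}$
with
$$
E_\epsilon\subset B_{R_1}(0),\qquad \mathrm{diam}\,E_\epsilon\le D\epsilon,
\qquad |E_\epsilon|\ge C\epsilon^N,\qquad
\int_{\RN}f(u_\epsilon)u_\epsilon\,dx\ge C\epsilon^N .
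$$
The mean value of $V$ on $E_\epsilon$ tends to $V_0$ as $\epsilon\to0$. If $V$
is continuous, every sequence $\epsilon_n\to0$ has a subsequence along which
$E_{\epsilon_n}$ shrinks to a point $x_0$ with $V(x_0)=V_0$.
\end{theorem}

Ground states therefore satisfy \eqref{conc} with balls centered at points
$x_n\in E_{\epsilon_n}$. The last step of the argument in
\cite[Section 3.2]{AP} replaces such moving centers by their limit $x_0$. That
step requires $|x_n-x_0|=O(\epsilon_n)$, and we show by an example that
\eqref{conc} can in fact fail for ground states. To obtain Theorem A exactly as
stated, one must in general use other solutions, such as those of Theorem
\ref{main}.

Our tools come from earlier work on $\Delta_1$ and on the Cheeger problem. The
passage from sets to functions by the coarea formula goes back to Federer and
Fleming, Maz'ya and Cheeger; see Kawohl and Fridman \cite{KF} for its role in
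the eigenvalue problem, and Carlier and Comte \cite{CC} for weighted quotients.
The closest works are those of Bellettini, Caselles and Novaga \cite{BCN} and
of Alter, Caselles and Chambolle \cite{ACC} on calibrable sets, that is, sets
$E$ for which a multiple of $\chi_E$ solves $-\Delta_1u=u$ in $\RN$. Lemma
\ref{criterion} is their calibrability criterion with a potential added, and
they also verify the criterion by intersecting with a convex set. The existence
proof and the volume bound for Cheeger sets that we use are the standard ones,
see \cite[Section 3]{L}. Explicit solutions of nonlinear Dirichlet problems for
$\Delta_1$ are given in \cite{MS}, and on calibrable domains in \cite{GOP}. For
Theorem \ref{ground} we follow a familiar scheme for isoperimetric problems,
used for instance by Goldman and Novaga \cite{GN}: minimize in a large bounded
region and bound the diameter of the minimizer with the help of a differential
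inequality. What we add is the application of these ideas to \eqref{P}.

Section 2 contains two elementary lemmas, and Section 3 proves Theorem
\ref{main} and Theorem A. The remaining two sections concern ground states:
Section 4 proves Theorem \ref{ground}, and Section 5 gives the example.

\section{Preliminary results}

Let $\cA$ be the class of measurable sets $A\subset\RN$ with finite measure
$|A|$ and finite perimeter $P(A)=\int_{\RN}|D\chi_A|$. Sets that differ by a
null set are identified. We write $B_r=B_r(0)$, $\omega_N=|B_1|$ and
$$
J(A):=J(\chi_A)=\epsilon P(A)+\int_AV\,dx\ \ge\ V_0|A| .
$$
We use the following textbook facts, see \cite[Chapter 3]{AFP} and, for (c),
\cite[Chapter 14]{M}.
\begin{itemize}
\item[(a)] The total variation is lower semicontinuous in $L^1(\RN)$. Each
$w\in BV(\RN)$ is the $L^1$ limit of functions $w_k\in C_c^\infty(\RN)$ with
$\int|\nabla w_k|\to\int|Dw|$.
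\item[(b)] If the sets $A_k$ lie in a fixed ball and have bounded perimeters,
then a subsequence of $\chi_{A_k}$ converges in $L^1$ to $\chi_E$ for some
$E\in\cA$.
\item[(c)] (Isoperimetric inequality) $P(A)\ge N\omega_N^{1/N}|A|^{1-1/N}$ for
$A\in\cA$, with equality for balls.
\item[(d)] (Coarea formula) $\int_{\RN}|Dw|=\int_\R P(\{w>s\})\,ds$ for
$w\in BV(\RN)$.
\end{itemize}
Since a set and its complement have the same perimeter, (d) and Fubini's
theorem give
\begin{equation}\label{coarea}
J(w)=\int_0^\infty\big[J(\{w>s\})+J(\{w<-s\})\big]\,ds .
\end{equation}

The first lemma is well known. We include its proof for completeness.

\begin{lemma}\label{ball}
If $A\in\cA$ and $B$ is a ball, then $J(A\cap B)\le J(A)$.
\end{lemma}
\begin{proof}
As $V\ge0$, it suffices to compare the perimeters, and we may take $B=B_r$. For
$w\in C_c^\infty(\RN)$ and $|\xi|=1$ we have
$r^{N-1}|w(r\xi)|\le\int_r^\infty|\nabla w(\rho\xi)|\rho^{N-1}d\rho$.
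Integrating in $\xi$, we get
$$
\int_{\RN}|D(w\chi_B)|=\int_B|\nabla w|\,dx
+\int_{\partial B}|w|\,d\mathcal H^{N-1}\le\int_{\RN}|\nabla w|\,dx .
$$
Now approximate $\chi_A$ as in (a) and use lower semicontinuity.
\end{proof}

\begin{lemma}\label{criterion}
Let $E\in\cA$, $|E|>0$ and $\lambda=J(E)/|E|$. Suppose that
\begin{equation}\label{sets}
J(A)\ge\lambda|A\cap E|\qquad\mbox{for all }A\in\cA .
\end{equation}
If $f(0)=0$, $t\ne0$ and $f(t)=\lambda\,\mathrm{sgn}\,t$, then $u=t\chi_E$ is a
bounded variation solution of \eqref{P}.
\end{lemma}
\begin{proof}
We have $|f(u)|=\lambda\chi_E$. By \eqref{coarea} and \eqref{sets}, every
$w\in BV(\RN)$ satisfies
$$
J(w)\ge\lambda\int_0^\infty\big|\{|w|>s\}\cap E\big|\,ds
=\lambda\int_E|w|\,dx\ge\int_{\RN}f(u)w\,dx .
$$
Subtracting the identity $J(u)=|t|\lambda|E|=\int_{\RN}f(u)u\,dx$ gives
\eqref{sol}.
\end{proof}

\section{Existence and concentration of solutions at a prescribed point}

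The positive constants
\begin{equation}\label{constants}
\Lambda=N+\|V\|_{L^\infty},\qquad t_0=\min\{|s|:\ |f(s)|\ge V_0\}
\end{equation}
depend neither on $\epsilon$ nor on $x_0$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $B=B_\epsilon(x_0)$ and
$$
\lambda=\inf\Big\{\frac{J(A)}{|A|}:\ A\in\cA,\ A\subset B,\ |A|>0\Big\}\ge V_0 .
$$
Since $J(B)\le\Lambda|B|$, there is a minimizing sequence with
$J(A_k)\le\Lambda|A_k|$. By (c),
$$
\epsilon N\omega_N^{1/N}|A_k|^{1-1/N}\le\epsilon P(A_k)\le\Lambda|A_k|
\le\Lambda|B| .
$$
So the perimeters are bounded and $|A_k|\ge\omega_N(N\epsilon/\Lambda)^N$. By
(a) and (b), the infimum is attained at a set $E\subset B$ with
$|E|\ge\omega_N(N\epsilon/\Lambda)^N$.

For any $A\in\cA$, Lemma \ref{ball} and the definition of $\lambda$ give
$$
J(A)\ge J(A\cap B)\ge\lambda|A\cap B|\ge\lambda|A\cap E| .
$$
By the intermediate value theorem, $f(t)=\lambda$ for some $t>0$, and
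necessarily $t\ge t_0$. By Lemma \ref{criterion}, $u=t\chi_E$ is a solution,
and
\[
\int_{\RN}f(u)u\,dx=t\lambda|E|\ge t_0V_0\,\omega_N(N/\Lambda)^N\epsilon^N .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
By $(f_1)$ and $(f_2)$, $f$ is continuous and $f(0)=0$. By $(f_4)$,
$F(s)/s^\theta$ is nondecreasing for $s>0$, so
$f(s)\ge\theta F(1)s^{\theta-1}$ for $s\ge1$. Thus Theorem \ref{main} applies,
and we use it at a point $x_0$ with $V(x_0)=V_0$. With $\overline R=1$, the
first integral in \eqref{conc} is zero and the second is at least
$C\epsilon_n^N$, for every $n$.
\end{proof}

\section{Ground states under the Rabinowitz condition}

In this section we assume $(f_1)$--$(f_5)$, $(V_1)$ and $(V_2)$. From $(f_4)$
we get
\begin{equation}\label{AR}
F(\tau t)\le\tau^\theta F(t)\qquad(t\in\R,\ 0\le\tau\le1),
\end{equation}
and so $p\ge\theta>1$. For $a,b>0$, the function $t\mapsto a|t|-bF(t)$ is
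positive for small $t\neq0$ and tends to $-\infty$ as $|t|\to\infty$. Let
$\eta(a,b)>0$ be the smaller of its maxima on $t>0$ and on $t<0$. Each maximum
is a finite convex function of $(a,b)$, strictly increasing in $a$. Hence
$\eta$ is continuous and strictly increasing in $a$. For $A\in\cA$ with $|A|>0$
we put
$$
e(A)=\eta(J(A),|A|)
=\min\Big\{\max_{t>0}I(t\chi_A),\ \max_{t<0}I(t\chi_A)\Big\}.
$$
Whenever we write $e(A)$, it is understood that $A\in\cA$ and $|A|>0$.

\subsection{Existence results}

We first reduce the minimization of $I$ on $\cN$ to that of $e$.

\begin{lemma}\label{nehari}
For each $u\in\cN$ there is a set $A$ with $e(A)\le I(u)$, the inequality being
strict unless $u$ is a multiple of $\chi_A$.
\end{lemma}
\begin{proof}
We have $J(u)=\int|f(u)||u|\,dx=\int_0^\infty\int_{\{|u|>s\}}|f(u)|\,dx\,ds$.
Comparing with \eqref{coarea}, we find $s>0$ and a set $A=\{u>s\}$ or
$A=\{u<-s\}$, of positive measure, with $J(A)\le\int_A|f(u)|\,dx<\infty$. Let
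$t$ maximize $I(t\chi_A)$ among the numbers with the sign that $u$ has on $A$.
Then
$$
e(A)\le I(t\chi_A)\le\int_A\big(tf(u)-F(t)\big)dx
\le\int_A\big(uf(u)-F(u)\big)dx
\le\int_{\RN}\big(uf(u)-F(u)\big)dx=I(u).
$$
The third inequality follows from the strict convexity of $F$, and is strict
unless $u=t$ a.e.\ in $A$. The fourth follows from $(f_4)$, and is strict
unless $u=0$ a.e.\ outside $A$.
\end{proof}

\begin{lemma}\label{bounds}
For each $M>0$ there is $c>0$, independent of $\epsilon$, such that
$e(A)\le M\epsilon^N$ implies $J(A)\le\epsilon^N/c$ and $|A|\ge c\epsilon^N$.
Moreover, $e$ attains its minimum among the subsets of any ball.
\end{lemma}
\begin{proof}
By $(f_2)$ and $(f_3)$, $F(t)\le V_0|t|/2+K|t|^p$ for some $K>0$. Hence
$e(A)\ge\tau J(A)/2-K\tau^p|A|$ for all $\tau>0$. The choice $\tau=4e(A)/J(A)$
yields $J(A)^p\le4^pKe(A)^{p-1}|A|$. In terms of $j=J(A)/\epsilon^N$ and
$m=|A|/\epsilon^N$, we thus have
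$$
j^p\le4^pKM^{p-1}m,\qquad j\ge V_0m,\qquad j\ge N\omega_N^{1/N}m^{1/1^*},
$$
the last by (c). Since $1<p<1^*$, the first two inequalities bound $j$ from
above, while the first and third bound $m$ from below. The final assertion
follows from these bounds, (a), (b), and the continuity and monotonicity of
$\eta$.
\end{proof}

The next lemma takes the place of concentration-compactness.

\begin{lemma}\label{diam}
There is $D=D(N,\theta,V_0)$ such that, if $e(E)\le e(A)$ for all $A\subset E$,
then $\mathrm{diam}\,E\le D\epsilon$.
\end{lemma}
\begin{proof}
If $A\in\cA$, $A\subset E$ and $|A|=\sigma|E|>0$, then
\begin{equation}\label{power}
J(A)\ge\sigma^{1/\theta}J(E).
\end{equation}
Indeed, otherwise \eqref{AR} would give
$I(t\chi_A)<I(\sigma^{1/\theta}t\chi_E)$ for all $t\ne0$, and so $e(A)<e(E)$.

Let $E_s=E\cap\{x_1<s\}$. The function $\sigma(s)=|E_s|/|E|$ is nondecreasing
and absolutely continuous. With $\varphi=\min\{1,(x_1-s)^+/h\}$, $h>0$, the
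product rule gives
$$
\int_{\RN}|D((1-\varphi)\chi_E)|+\int_{\RN}|D(\varphi\chi_E)|
\le P(E)+2|E|\,\frac{\sigma(s+h)-\sigma(s)}h .
$$
Letting $h\to0$, we obtain
$J(E_s)+J(E\setminus E_s)\le J(E)+2\epsilon|E|\sigma'(s)$ for a.e.\ $s$. Apply
\eqref{power} to both pieces and use $J(E)\ge V_0|E|$. Almost everywhere in the
interval $S=\{s:0<\sigma(s)<1\}$ we get
$$
2\epsilon\sigma'\ge V_0\,g(\sigma),\qquad\mbox{where}\quad
g(\tau)=\tau^{1/\theta}+(1-\tau)^{1/\theta}-1 .
$$
So $S$ has length at most $(2\epsilon/V_0)\int_0^1d\tau/g(\tau)$. The integral
is finite, because $g(\tau)=g(1-\tau)>0$ on $(0,1)$ and
$g(\tau)\sim\tau^{1/\theta}$ as $\tau\to0$. Finally, $E\subset\{x_1\in S\}$ up
to a null set, and the same argument applies to the other coordinates.
\end{proof}

We shall locate minimizers by comparing them with balls. Let $E$ be as in Lemma
\ref{diam} and define $r$ by $|B_r|=|E|$, so that $r\le D\epsilon$. If
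$e(E)\le e(B_r(y))$, then $J(E)\le J(B_r(y))$, whereas $P(E)\ge P(B_r(y))$ by
(c). Therefore
\begin{equation}\label{mean}
e(E)\le e(B_r(y))\quad\Longrightarrow\quad
\frac1{|E|}\int_EV\,dx\le\frac1{|B_r|}\int_{B_r(y)}V\,dx .
\end{equation}

\begin{proposition}\label{exist}
There are $\epsilon_0,R_1>0$ such that, for $0<\epsilon<\epsilon_0$, problem
\eqref{P} has a ground state, and every ground state equals $t\chi_E$ for some
$t\ne0$ and some global minimizer $E\subset B_{R_1}$ of $e$.
\end{proposition}
\begin{proof}
Fix $\overline V\in(V_0,V_\infty)$ and a Lebesgue point $y$ of $V$ with
$V(y)<\overline V$. Choose $\epsilon_0$ so that the mean of $V$ on $B_r(y)$ is
less than $\overline V$ for all $r\le D\epsilon_0$. Choose $R_0>|y|$ so that
$V\ge\overline V$ a.e.\ outside $B_{R_0}$, and put $R_1=R_0+D\epsilon_0$.

Let $\epsilon<\epsilon_0$ and $R\ge R_1$, and consider any minimizer of $e$
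among the subsets of $B_R$. By \eqref{mean}, the mean of $V$ on this set is
less than $\overline V$. So the set meets $B_{R_0}$ in positive measure, and by
Lemma \ref{diam} it lies in $B_{R_1}$. Consequently, a minimizer $E$ among the
subsets of $B_{R_1}$ minimizes $e$ among all bounded sets. It is a global
minimizer, because for any $A$ Lemma \ref{ball} gives
$$
e(E)\le e(A\cap B_R)\le\eta(J(A),|A\cap B_R|)\to e(A)
\qquad\mbox{as }R\to\infty .
$$

Next, $E$ satisfies \eqref{sets} with $\lambda=J(E)/|E|$. Indeed, suppose that
$J(A)<\lambda|A\cap E|$, and let $\sigma=|A\cap E|/|E|\in(0,1]$. Then
$J(A)<\sigma J(E)$ and $|A|\ge\sigma|E|$, so $I(t\chi_A)<\sigma I(t\chi_E)$ for
all $t\ne0$. This gives $e(A)<e(E)$, which is impossible.

Let $t\neq0$ be a maximum point that realizes $e(E)=I(t\chi_E)$.
Differentiating in $t$ gives $f(t)=\lambda\,\mathrm{sgn}\,t$, so $t\chi_E$ is a
solution by Lemma \ref{criterion}. By Lemma \ref{nehari} it is a ground state,
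and every ground state is a multiple of the characteristic function of a global
minimizer of $e$. Such a minimizer is bounded by Lemma \ref{diam}, and hence
lies in $B_{R_1}$ as shown above.
\end{proof}

\subsection{Concentration behavior}

\begin{proof}[Proof of Theorem \ref{ground}]
Let $\epsilon<\epsilon_0$ and let $u_\epsilon=t_\epsilon\chi_{E_\epsilon}$ be
any ground state, as in Proposition \ref{exist}. Lemma \ref{diam} gives
$\mathrm{diam}\,E_\epsilon\le D\epsilon$. With $\Lambda$ and $t_0$ as in
\eqref{constants}, we have
$e(E_\epsilon)\le e(B_\epsilon)\le\omega_N\eta(\Lambda,1)\epsilon^N$, so
$|E_\epsilon|\ge c\epsilon^N$ by Lemma \ref{bounds}. Since $u_\epsilon\in\cN$,
we also have $|f(t_\epsilon)|=J(E_\epsilon)/|E_\epsilon|\ge V_0$. Hence
$\int f(u_\epsilon)u_\epsilon\,dx\ge t_0V_0c\,\epsilon^N$.

As $E_\epsilon$ is a global minimizer, \eqref{mean} applies at every Lebesgue
point $y$ of $V$ and gives
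$$
\limsup_{\epsilon\to0}\frac1{|E_\epsilon|}\int_{E_\epsilon}V\,dx\le V(y).
$$
So these means tend to $V_0$. Choose $x_\epsilon\in E_\epsilon\subset B_{R_1}$
at which $V$ does not exceed its mean on $E_\epsilon$. If $\epsilon_n\to0$,
then along a subsequence $x_{\epsilon_n}\to x_0$, and the sets $E_{\epsilon_n}$
shrink to $x_0$. When $V$ is continuous, it follows that $V(x_0)=V_0$.
\end{proof}

\section{Ground states and fixed centers: an example}

Write $x=(x_1,x')\in\R\times\R^{N-1}$ and let
$$
V(x)=1+\min\big\{1,\ (|x'|-x_1^2)^++x_1^4\big\}.
$$
This continuous potential satisfies $(V_1)$ and $(V_2)$ with $V_0=1$ and
$V_\infty=2$. Its only minimum point is the origin.

\begin{proposition}
Let $V$ be as above, let $f$ satisfy $(f_1)$--$(f_5)$, and let $\overline R>0$.
For all small $\epsilon$, every ground state of \eqref{P} vanishes a.e.\ in
$B_{\epsilon\overline R}$. In particular, ground states do not satisfy
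\eqref{conc}.
\end{proposition}
\begin{proof}
Let $E_\epsilon$ be as in Theorem \ref{ground} and let $|B_r|=|E_\epsilon|$,
so that $r\le D\epsilon\le1$ for small $\epsilon$. On the ball of radius $r$
centered at $(r+\sqrt r,0)$ we have $|x'|\le r\le x_1^2\le9r$, and so
$V-1\le81r^2$. By \eqref{mean}, the mean of $V-1$ on $E_\epsilon$ is
$O(\epsilon^2)$.

Suppose that $|E_\epsilon\cap B_{\epsilon\overline R}|>0$ along a sequence
$\epsilon\to0$. Then $E_\epsilon\subset B_{L\epsilon}$ with $L=\overline R+D$.
On this ball $V-1\ge|x'|-L^2\epsilon^2$ for small $\epsilon$, so the mean of
$|x'|$ on $E_\epsilon$ is $O(\epsilon^2)$. The sets
$G_\epsilon=\epsilon^{-1}E_\epsilon\subset B_L$ therefore satisfy
$|G_\epsilon|\ge C$ and $\int_{G_\epsilon}|x'|\,dx\to0$. But if $\rho>0$ is so
small that $|B_L\cap\{|x'|<\rho\}|\le C/2$, then
$\int_{G_\epsilon}|x'|\,dx\ge\rho C/2$, a contradiction.
\end{proof}

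\end{document}
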